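\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\mc}{\mathcal}
\newcommand{\bk}{\mathbf k}
\newcommand{\by}{\mathbf y}
\newcommand{\bx}{\mathbf x}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}

\title{A Hilton--Milner theorem for $t$-intersecting families\\ in a union of cliques of arbitrary orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the maximum size of an intersecting family of $r$-independent sets with no common vertex in a disjoint union of cliques of arbitrary orders, each at least two. This answers a question of Gunderson, Meagher, Morris and Pantangi, who treated cliques of equal order. More generally, we solve the corresponding problem for $t$-intersecting families whenever some largest $t$-intersecting family is trivial, and we show that this happens exactly when one explicit inequality holds. Apart from one degenerate case, we also find all extremal families.

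As an application, the usual Hilton--Milner family is the unique extremal intersecting family when $r\ge4$ and there are at least $2r$ cliques, whatever their orders. With fewer cliques it need not be extremal.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be the disjoint union of $n$ complete graphs of orders $2\le k_1\le\dots\le k_n$, and let $\mc I^r$ be the collection of its independent sets of size $r$. A family of sets is \textsl{$t$-intersecting} if any two of its members share at least $t$ elements. It is \textsl{trivial} if some $t$ elements belong to all of its members. The Erd\H{o}s--Ko--Rado problem for $\Gamma$ asks whether a trivial family is largest among the $t$-intersecting families in $\mc I^r$. When it is, the Hilton--Milner problem asks for the largest non-trivial ones.

Gunderson, Meagher, Morris and Pantangi~\cite{GMMP} solved the Hilton--Milner problem for $t=1$ and $k_1=\dots=k_n$, and asked whether their theorem extends to cliques of different orders. We remove both restrictions. We settle the Erd\H{o}s--Ko--Rado problem for all $t$ and all orders, and we solve the Hilton--Milner problem in the whole range where trivial families are largest. The single extremal construction of~\cite{GMMP} has to be replaced by a sequence of constructions, each of which can be the only best one.

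\section{Background}

We write $[a,b]=\{a,\dots,b\}$ and $[n]=[1,n]$, and abbreviate $X\cup\{x\}$ and $X\setminus\{x\}$ to $X+x$ and $X-x$. For a family $\mc F$, the intersection of its members is $\cap\mc F$, and $\mc F(\ell)$ consists of its members of size $\ell$. Two families are \textsl{cross-intersecting} if each member of one meets each member of the other. Two families in $\mc I^r$ are \textsl{isomorphic} if an automorphism of $\Gamma$ maps one onto the other.

For $r$-subsets of $[n]$, the largest non-trivial families were found by Hilton and Milner~\cite{HM} for $t=1$, and by Ahlswede and Khachatrian~\cite{AK96,AK97} for all $t$. For $\Gamma$ and $t=1$, a trivial family is always largest~\cite{Bey01,HST}.

When the orders are equal, the members of $\mc I^r$ are also called signed sets. The Hilton--Milner problem for $t=1$ was solved in that language by Borg~\cite{Borg}, before~\cite{GMMP}. For general $t$, Bey~\cite{Bey99} determined when a trivial family is largest, and Bey and Engel~\cite{BE} proved a non-trivial $t$-intersection theorem for weights that depend only on the size of a set. Yao, Lv and Wang~\cite{YLW} found the extremal families when $n$ or the common order is large. Hou and Hu~\cite{HH}, extending work of Frankl and Nie, found the maximum size for $r=n$.

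For unequal orders, the closest work concerns $t=1$ and $r=n$. Kwan, Sudakov and Vieira~\cite{KSV} solved this case for large orders, and Hou and Hu~\cite{HH} gave formulas for $n\le6$. Wang, Wu and Zhang~\cite{WWZ} recently solved it for $k_1\ge3$, as part of a theorem on direct products. There is also a Hilton--Milner type theorem of Erd\H{o}s, Seress and Sz\'ekely~\cite{ESS} for general $t$ which, as far as we know, needs sufficiently large parameters. Our theorems allow arbitrary $r$, $t$ and orders together, with no largeness assumption.

We use the compression and projection of Deza and Frankl~\cite{DF}, as in~\cite{GMMP}, and the generating set method of Ahlswede and Khachatrian~\cite{AK96,AK97}, which is also the method of~\cite{BE,WWZ}. The usual averaging step in that method does not reach the exact threshold for unequal orders. The main new ingredients are a second averaging, at the end of Section~\ref{sec:bounded}, and the inequalities of Section~\ref{sec:weights}.

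Section~\ref{sec:main} states the results. Section~\ref{sec:comp} reduces the problem to shifted families, and Section~\ref{sec:undo} reverses the reduction. Sections~\ref{sec:weights} and~\ref{sec:bounded} treat shifted families, and Section~\ref{sec:proofs} completes the proofs. Section~\ref{sec:app} compares the constructions.

\section{Main results}\label{sec:main}

A non-trivial $t$-intersecting family of $(t+1)$-sets lies inside a single $(t+2)$-set. We therefore assume throughout that $t\ge1$ and $t+2\le r\le n$. Put
\[
c=n-r,\qquad M=\min\{r+1,n\},\qquad y_i=k_i-1 .
\]
The vertices of the $i$th clique are $(i,1),\dots,(i,k_i)$, and the \textsl{projection} of an independent set $X$ is $\phi(X)=\{i:(i,1)\in X\}$. Define
\begin{align*}
\mc E&=\{X\in\mc I^r: [t]\subseteq\phi(X)\},\\
\mc H_m&=\{X\in\mc I^r: [t]\subsetneq\phi(X)\cap[m]\ \text{ or }\ |\phi(X)\cap[m]|\ge m-1\},\\
\mc A_p&=\{X\in\mc I^r: |\phi(X)\cap[t+2p]|\ge t+p\},
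\end{align*}
for $t+2\le m\le M$ and $1\le p\le\min\{r-t,(n-t)/2\}$. These are the standard constructions of~\cite{AK96,AK97,YLW}, placed on the smallest cliques. The family $\mc E$ is a largest trivial family. The families $\mc H_m$ and $\mc A_p$ are $t$-intersecting and have no common vertex, and $\mc A_1=\mc H_{t+2}$.

For a list $\bx=(x_1,\dots,x_N)$ of positive reals, let $f_j(\bx)$ be the coefficient of $z^j$ in $\prod_i(x_i+z)$. Write $\by_C=(y_i)_{i\in C}$ and $\bk_{>s}=(k_{s+1},\dots,k_n)$. A member of $\mc I^r$ misses exactly $c$ cliques, so for $E\subseteq[s]$,
\begin{equation}\label{eq:w}
w_s(E):=|\{X\in\mc I^r:\phi(X)\cap[s]=E\}|=f_c(\by_{[s]\setminus E},\bk_{>s}).
\end{equation}
This is positive exactly when $|E|\le r$. In particular $|\mc E|=f_c(\bk_{>t})$, and
\begin{equation}\label{eq:H}
|\mc H_m|=f_c(\bk_{>t})-f_c(\by_{[t+1,m]},\bk_{>m})+\sum_{i=1}^t f_c(y_i,\bk_{>m}).
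\end{equation}
Thus $|\mc H_{t+2}|\le|\mc E|$ if and only if
\begin{equation}\label{star}
\sum_{i=1}^t f_c(y_i,\bk_{>t+2})\le f_c(y_{t+1},y_{t+2},\bk_{>t+2}).\tag{$\star$}
\end{equation}
The right side is at least $y_{t+2}f_c(y_{t+1},\bk_{>t+2})$, so \eqref{star} holds whenever $k_{t+2}\ge t+1$. In particular, \emph{it always holds for $t=1$}.

We call the parameters \textsl{degenerate} if $r=n$ and $k_{t+2}=2$. In that case \eqref{star} holds only for $t=1$.

\begin{thm}\label{thm:main}
Suppose that \eqref{star} holds. If $\mc F\subseteq\mc I^r$ is a non-trivial $t$-intersecting family, then
\[
|\mc F|\le\max_{t+2\le m\le M}|\mc H_m| .
\]
Unless the parameters are degenerate, equality holds if and only if $\mc F$ is isomorphic to a family $\mc H_m$ attaining the maximum.
\end{thm}

The exception is needed: if $t=1$, $r=n$ and $k_5=2$, then $\mc A_2$ also attains the bound. The next theorem shows that \eqref{star} describes exactly the range in which trivial families are largest.

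\begin{thm}\label{thm:ekr}
The family $\mc E$ is a largest $t$-intersecting family in $\mc I^r$ if and only if \eqref{star} holds. Every largest $t$-intersecting family is trivial if and only if \eqref{star} is strict.
\end{thm}

For example, when $r=n$ the criterion is $y_1+\dots+y_t\le y_{t+1}y_{t+2}$. Our method also reaches part of the remaining range.

\begin{thm}\label{thm:beyond}
If $t\ge2$ and $k_{t+2}\ge1+\sqrt t$, then the maximum size of a non-trivial $t$-intersecting family in $\mc I^r$ is the largest of the numbers $|\mc H_m|$ and $|\mc A_p|$.
\end{thm}

\emph{In Sections~\ref{sec:comp}--\ref{sec:bounded} we assume that the parameters are not degenerate.}

\section{Compression and projection}\label{sec:comp}

For a family $\mc F$ and points $u,v$, form $\pi_{u,v}(\mc F)$ by replacing each member $X$ that contains $v$ but not $u$ with $X-v+u$, unless that set is already in $\mc F$. This operation preserves the number of members of each size, inclusion of families, $t$-intersection and cross-intersection (see~\cite{Fr}). It takes trivial families to trivial families, and does not increase the number of points covered.

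A \textsl{compression} of a family of independent sets is an operation $\pi_{(i,1),(i,j)}$, and a family fixed by all compressions is \textsl{stable}. A \textsl{shift} of a family of subsets of $[n]$ is an operation $\pi_{i,j}$ with $i<j$, and a family fixed by all shifts is \textsl{shifted}. Any sequence of compressions, or of shifts, changes a family only finitely often.

\begin{lem}\label{lem:triv}
Suppose that $\mc F$ is non-trivial and $\pi_{u,v}(\mc F)$ is trivial. Then $T=\cap\mc F$ has size $t-1$ and contains neither $u$ nor $v$. Every member of $\mc F$ meets $\{u,v\}$, and no two members differ only by exchanging $u$ and $v$.
\end{lem}
\begin{proof}
Some member is replaced, so $\cap\pi_{u,v}(\mc F)\subseteq(T-v)+u$. As $|T|<t$, this forces $|T|=t-1$, $u,v\notin T$ and $u\in\cap\pi_{u,v}(\mc F)$. The last fact gives the remaining assertions.
\end{proof}

The \textsl{weight} of $\mc S\subseteq\binom{[n]}{\le r}$ is $|\phi^{-1}(\mc S)|=\sum_{A\in\mc S}w_n(A)$, with preimages taken in $\mc I^r$. If $i<j$ and $i,j\notin A$, then
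\begin{equation}\label{eq:shift}
w_n(A+i)-w_n(A+j)=(k_j-k_i)f_c(\by_{[n]\setminus(A+i+j)})\ge0,
\end{equation}
so shifts do not decrease weight. The inequality is strict if $k_i<k_j$ and $|A|\le r-2$.

Call a non-trivial $t$-intersecting family in $\mc I^r$ \textsl{extremal} if it has maximum size, and one in $\binom{[n]}{\le r}$ \textsl{optimal} if it has maximum weight. An optimal family contains every set of size at most $r$ that meets all its members in at least $t$ points. In particular it is an \textsl{up-family}: it is closed under taking supersets of size at most $r$.

\begin{lem}\label{lem:proj}
Let $\mc P,\mc Q$ be stable, with $|X\cap Y|\ge \ell$ for all $X\in\mc P$ and $Y\in\mc Q$. Then $|\phi(X)\cap\phi(Y)|\ge\ell$ for all such $X,Y$. If $\mc F$ is stable and extremal, then $\phi(\mc F)$ is optimal and $\mc F=\phi^{-1}(\phi(\mc F))$.
\end{lem}
\begin{proof}
In $X$, replace each $(i,j)\in X\cap Y$ with $j\ge2$ by $(i,1)$. The result lies in $\mc P$ and meets $Y$ in $(\phi(X)\cap\phi(Y))\times\{1\}$. This proves the first assertion.

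It follows that $\phi(\mc F)$ is non-trivial and $t$-intersecting, and its weight is at least $|\mc F|$. Conversely, an optimal family $\mc S$ contains an $r$-set $A$. Since $A\times\{1\}\in\phi^{-1}(\mc S)$, we have $\cap\phi^{-1}(\mc S)=(\cap\mc S)\times\{1\}$. So $\phi^{-1}(\mc S)$ is non-trivial and $t$-intersecting, and the weight of $\mc S$ is at most $|\mc F|$.
\end{proof}

Let $\theta$ be the automorphism of $\Gamma$ that permutes the vertices of each clique cyclically. Then $\theta(X)\cap X=\emptyset$ for every independent set $X$. For results related to the next lemma when $r=n$, see~\cite{KSV} and the lemma of Frankl and Nie quoted in~\cite{HH}.

\begin{lem}\label{lem:stable}
If $\mc F$ is extremal and not stable, then some compression changes $\mc F$ into another extremal family.
\end{lem}
\begin{proof}
Suppose not. Let $J\ne\emptyset$ index the cliques in which some compression changes $\mc F$, and for $i\in J$ fix such a compression $\pi_{u_i,v_i}$. Lemma~\ref{lem:triv} applies to each of them. Put $T=\cap\mc F$ and $d=r-t+1-|J|$. Let $R$ index the cliques outside $J$ that miss $T$, and let $\mc I'$ consist of the $d$-independent sets in those cliques. For $L\subseteq J$ define
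\[
\mc F_L=\{Y\in\mc I': T\cup\{u_i:i\in L\}\cup\{v_i:i\in J\setminus L\}\cup Y\in\mc F\}.
\]
These families are stable, and their sizes sum to $|\mc F|$. The families $\mc F_L$ and $\mc F_{J\setminus L}$ are cross-intersecting, and $\mc F_L\cap\mc F_{L'}=\emptyset$ when $|L\triangle L'|=1$.

\paragraph{Case (a): $|J|\ge3$.} Disjointness gives $|\mc F|\le2^{|J|-1}|\mc I'|$. Let $U$ consist of three of the $u_i$. The family $\{X\in\mc I^r:|X\cap(T\cup U)|\ge t+1\}$ is $t$-intersecting and has no common vertex. Exactly $2^{|J|-1}|\mc I'|$ of its members contain $T$ and meet every pair $\{u_i,v_i\}$. It also has other members. If $t\ge2$, one does not contain $T$. If $t=1$ and $r<n$, one misses a clique that meets $U$. If $t=1$ and $r=n$, then $k_3\ge3$, so one uses a third vertex of such a clique. This contradicts extremality.

\paragraph{Case (b): $|J|=2$.} No $u_i$ or $v_i$ lies in $T$, so $\mc F_L$ and $\mc F_{J\setminus L}$ are both non-empty for some $L$. Call the other two families $\mc P$ and $\mc Q$. By stability, $\mc F_L$ contains a set $A\times\{1\}$. This set is not in $\mc P\cup\mc Q$, so by stability no member of $\mc P\cup\mc Q$ uses exactly the cliques indexed by $A$. Hence $\mc P$ and $\theta(\mc Q)$ both omit $A\times\{1\}$. They are disjoint by cross-intersection, so $|\mc P|+|\mc Q|<|\mc I'|$. Replacing $(\mc P,\mc Q)$ by $(\mc I',\emptyset)$ gives a larger $t$-intersecting family with intersection $T$, a contradiction.

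\paragraph{Case (c): $|J|=1$.} Here $d=r-t\ge2$ and $|R|=n-t$. The families $\mc F_\emptyset$ and $\mc F_J$ are non-empty, stable and disjoint. If $r=n$, both would contain $R\times\{1\}$, so $r<n$.

Consider pairs $(\mc S_1,\mc S_2)$ of non-empty cross-intersecting families in $\binom R{\le d}$ with $\cap(\mc S_1\cup\mc S_2)=\emptyset$. By Lemma~\ref{lem:proj}, $(\phi(\mc F_\emptyset),\phi(\mc F_J))$ is one. Choose a pair of maximum total weight, computed in $\mc I'$, and subject to this with the smallest sum of all elements of all members. Both families are up-families in $\binom R{\le d}$.

We claim that they share a $d$-set $A$. If both are shifted within $R$, take the first $d$ elements of $R$. Otherwise some shift $\pi_{i,j}$ within $R$ changes the pair. By \eqref{eq:shift} and our choice it must create a common element, which can only be $i$. So every member of $\mc S_1\cup\mc S_2$ meets $\{i,j\}$, and by maximality both families contain $\{i,j\}$. The claim follows.

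Replace $\mc F_\emptyset$ and $\mc F_J$ by the preimages of $\mc S_1$ and $\mc S_2$ in $\mc I'$. The new family is $t$-intersecting, has intersection $T$, and is at least as large as $\mc F$. All its members meet $A\times\{1\}$. Since $|R|>d$, we can add the set $T\cup((A+x)\times\{1\})$ with $x\in R\setminus A$, a contradiction.
\end{proof}

The next argument adapts one of Frankl and F\"uredi~\cite{FF}; see also~\cite{AK96}.

\begin{lem}\label{lem:shifted}
Every optimal family can be made shifted by a sequence of shifts that passes only through optimal families.
\end{lem}
\begin{proof}
By \eqref{eq:shift}, we need only preserve non-triviality. Suppose that at some stage $\pi_{i,j}$ would make the current family $\mc S$ trivial, and let $T=\cap\mc S$. By Lemma~\ref{lem:triv} and optimality, the $(t+1)$-set $B=T+i+j$ belongs to $\mc S$. Also, some member meets $B$ in $T+i$ and some member meets it in $T+j$. Shifts between elements outside $B$ preserve these three facts, and hence non-triviality. Apply such shifts until none has any effect.

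Let $U$ consist of $B$ and the first $M-t-1$ elements outside $B$. We claim that $U-x\in\mc S$ for every $x\in U\setminus T$. For $x\notin B$ this holds because $B\subseteq U-x$. For $x\in\{i,j\}$, take a member omitting $x$, enlarge it to size $M-1=\min\{r,n-1\}$ while avoiding $x$, and shift it outside $B$.

So $\mc S$ contains $M-t+1$ subsets of size $M-1$ of one $M$-set. This property implies non-triviality and survives every shift, so we may now shift freely.
\end{proof}

\section{Undoing shifts and compressions}\label{sec:undo}

For $T\subset S\subseteq[n]$ with $|T|=t$ and $t+2\le|S|\le M$, put
\[
\mc V(T,S)=\Big\{A\in\tbinom{[n]}{\le r}: T\subsetneq A\cap S\ \text{ or }\ |S\setminus A|\le1\Big\}.
\]
This is a non-trivial $t$-intersecting family, and a family of this form is determined by its $(t+1)$-sets. The family $\mc V_m=\mc V([t],[m])$ is shifted, and $\phi^{-1}(\mc V_m)=\mc H_m$.

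\begin{lem}\label{lem:unshift}
Let $\mc S$ be optimal, let $i<j$, and suppose that $\pi_{i,j}(\mc S)=\mc V(T,S)$. Then either $\mc S=\mc V(T,S)$, or $k_i=k_j$ and $\mc S$ is the image of $\mc V(T,S)$ under the transposition $(i\,j)$.
\end{lem}
\begin{proof}
Let $m=|S|$. If $m=t+2$, then $\mc S(t+1)$ is non-trivial and has $t+2$ members, so it equals $\binom{S'}{t+1}$ for some $(t+2)$-set $S'$. Every member of $\mc S$ then has at least $t+1$ points in $S'$.

If $m\ge t+3$, then $\mc S(t+1)$ has $m-t$ members and covers at least $m$ points. It is therefore trivial, say $\mc S(t+1)=\{T'+q:q\in S'\setminus T'\}$ with $T'\subset S'$ and $|S'|=m$. A member of $\mc S$ that does not contain $T'$ must contain all but one point of $S'$. The family $\mc S(m-1)$ is non-trivial, because its shift is, so it contains $S'-x$ for some $x\in T'$. Hence every member containing $T'$ meets $S'\setminus T'$.

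In both cases $\mc S$ is contained in, and so equals, a family $\mc V(T',S')$. This is a relabelled shifted family, so one of $\pi_{i,j}$ and $\pi_{j,i}$ fixes it. Consequently $\pi_{i,j}(\mc S)$ is $\mc S$ or its image under $(i\,j)$. If it is not $\mc S$, then some $(t+1)$-set was replaced. The weight did not increase and $t\le r-2$, so \eqref{eq:shift} gives $k_i=k_j$.
\end{proof}

\begin{lem}\label{lem:uncomp}
Let $\mc F\subseteq\mc I^r$ be $t$-intersecting, and let $u,v$ lie in the same clique. If $\pi_{u,v}(\mc F)$ is isomorphic to $\mc H_m$, then so is $\mc F$.
\end{lem}
\begin{proof}
After applying an automorphism, we may assume that $\pi_{u,v}(\mc F)=\mc H_m$, with $u,v$ in the $i$th clique. Let $\mc L$ consist of the $(r-1)$-independent sets $Y$ that miss this clique and satisfy $Y+u\in\mc H_m$ and $Y+v\notin\mc H_m$. Then $\mc F$ arises from $\mc H_m$ by replacing $Y+u$ with $Y+v$ for certain $Y\in\mc L$, which we call \textsl{moved}. If none or all are moved, then $\mc F$ is $\mc H_m$ or its image under $(u\,v)$.

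Join $Y,Y'\in\mc L$ when $|Y\cap Y'|=t-1$. Joined sets are both moved or both unmoved, so it suffices to show that this graph is connected. We may assume $\mc L\neq\emptyset$, which forces $u=(i,1)$ and $i\le m$.

Put $D=[m]-i$. Membership of $Y$ in $\mc L$ depends only on its \textsl{trace} $\phi(Y)\cap D$. Let $\mc L_A$ be the class with trace $A$. Call two traces $A,B$ \textsl{partners} if $A\cup B=D$ and $|A\cap B|=t-1$. We claim that $\mc L_A\cup\mc L_B$ then lies in one component.

Any two members of $\mc L_A$ are linked by exchanges of single vertices within $\mc L_A$. By symmetry, it is enough to find a common neighbour in $\mc L_B$ for any $Y,Y'\in\mc L_A$ that differ in at most one exchange. Extend $B\times\{1\}$ to size $r-1$, using $(j,2)$ in cliques $j\in A\setminus B$ and vertices outside $Y\cup Y'$ in cliques $j>m$. At most one of the latter cliques contains two vertices of $Y\cup Y'$. If $r<n$ it can be left out, and if $r=n$ it has a third vertex. This proves the claim.

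If $i>t$, the traces are $[t]$ and its partners $D-x$ with $x\le t$, so we are done.

If $i\le t$, put $T_0=[t]-i$ and $Q=[t+1,m]$. The traces are $D-x$ with $x\in T_0$, and $T_0\cup P$ with $\emptyset\ne P\subsetneq Q$. The former are partners of $T_0+m$, and $T_0\cup P$ is a partner of $T_0\cup(Q\setminus P)$. It remains to connect the class of $T_0\cup P$ to that of $T_0\cup(P+q)$, where $\emptyset\ne P\subset[t+2,m]$ and $q\in[t+2,m]\setminus P$.

Let $P'=Q\setminus(P+q)$. There are joined sets with traces $T_0\cup P$ and $T_0\cup P'$: use different vertices in the cliques beyond $m$, and either leave out clique $q$ (if $r<n$) or use $(q,2)$ and $(q,3)$ (if $r=n$). Since $T_0\cup P'$ is a partner of $T_0\cup(P+q)$, the proof is complete.
\end{proof}

\section{Inequalities for the weights}\label{sec:weights}

For a list $\bx$ of $N$ positive reals and $0\le j\le N$, put $\psi_j(\bx)=f_{j-1}(\bx)/f_j(\bx)$. We also set $1/\psi_{N+1}(\bx)=0$. Then $\psi_0=0$, and $f_j(x,\bx)=(x+\psi_j(\bx))f_j(\bx)$ for $0\le j\le N$. Hence, for $t+2\le s\le n$ and $E\subseteq[s-1]$ with $|E|<r$,
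\begin{equation}\label{eq:ratio}
\frac{w_s(E)}{w_s(E+s)}=y_s+\psi_c(\by_{[s-1]\setminus E},\bk_{>s})>1 .
\end{equation}
The inequality holds because $c\ge1$ or $y_s\ge2$.

\begin{lem}\label{lem:psi}
Let $\bx,\bx'$ be lists of $N$ positive reals, and let $x,\kappa>0$.
\begin{enumerate}
\item[(a)] For $0\le j\le N$, we have $\psi_j(\bx)\le\kappa\psi_j(\bx')+\sum_i\max\{x_i-\kappa x_i',0\}$. This is strict if $j\ge1$ and $x_i<\kappa x'_i$ for some $i$.
\item[(b)] For $0\le j\le N$, we have $\psi_j(x,\bx)\le\psi_j(\bx)$.
\item[(c)] For $1\le j\le N+1$, we have $1/\psi_j(x,\bx)\le1/x+1/\psi_j(\bx)$.
\end{enumerate}
\end{lem}
\begin{proof}
The case $j=0$ is clear. For $1\le j\le N+1$, writing $f_\ell=f_\ell(\bx)$, we have
\[
\psi_j(x,\bx)=\frac{xf_{j-1}+f_{j-2}}{xf_j+f_{j-1}},\qquad
\frac{\partial}{\partial x}\psi_j(x,\bx)=\frac{f_{j-1}^2-f_jf_{j-2}}{(xf_j+f_{j-1})^2}.
\]
By Newton's inequalities the derivative lies in $(0,1]$. As $\psi_j$ is symmetric and homogeneous of degree one, (a) follows. Letting $x\to\infty$ gives (b), and discarding $f_{j-2}$ gives (c).
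\end{proof}

In the next two lemmas, $p\ge2$, $s=t+2p\le n$, $t+p\le r$ and $\bh=\bk_{>t+2}$.

\begin{lem}\label{lem:sqrt}
Suppose that \eqref{star} holds or that $k_{t+2}\ge1+\sqrt t$. If $E\subseteq[s-1]$ and $|E|=t+p-1$, then $w_s(E)\ge\sqrt t\,w_s(E+s)$.
\end{lem}
\begin{proof}
Under the second hypothesis this follows from \eqref{eq:ratio}, so assume \eqref{star}. Put $k=k_s$, $\lambda=\psi_c(\bh)$, $\mu=\sqrt{1+\lambda}$ and $C=[s-1]\setminus E$, so that $|C|=p$. Deleting the first $p-2$ entries of $\bh$ leaves a list that is entrywise at most $k\cdot(\by_C,\bk_{>s})$. By Lemma~\ref{lem:psi}, the ratio in \eqref{eq:ratio} is therefore at least $k-1+\lambda/k$.

Dividing \eqref{star} by $f_c(\bh)$ and using Lemma~\ref{lem:psi}(b) gives $t(1+\lambda)\le(k-1+\lambda)^2$, that is, $\sqrt t\le\mu+(k-2)/\mu$. Finally,
\[
k-1+\frac{\mu^2-1}{k}-\mu-\frac{k-2}{\mu}=(\mu-1)\left(\frac{k-2}{\mu}+\frac{\mu+1}{k}-1\right).
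\]
The last factor is positive if $\mu\ge k$, and is at least $(\mu-1)/k\ge0$ if $\mu\le k$.
\end{proof}

\begin{lem}\label{lem:frankl}
If \eqref{star} holds, then $|\mc A_p|<|\mc A_{p-1}|$.
\end{lem}
\begin{proof}
A set lies in $\mc A_p\setminus\mc A_{p-1}$ when its projection omits exactly $p$ points of $[s-2]$ and contains $s-1$ and $s$. It lies in $\mc A_{p-1}\setminus\mc A_p$ when its projection omits exactly $p-1$ points of $[s-2]$ and omits $s-1$ and $s$. Therefore, with $\bg=(\by_C,\bk_{>s})$,
\[
p\big(|\mc A_{p-1}|-|\mc A_p|\big)=\sum_{C\in\binom{[s-2]}{p-1}}\Big(pf_c(y_{s-1},y_s,\bg)-\sum_{i\in[s-2]\setminus C}f_c(y_i,\bg)\Big).
\]
Fix $C$, and put $a=y_{s-1}$, $b=y_{t+2}\le a$, $\sigma=y_1+\dots+y_t$ and $g_j=f_j(\bg)$. The inner sum has $t+p-1$ terms, and its $y_i$ add up to at most $\sigma+(p-1)(2a-1)$. So the summand for $C$ is at least
\[
\Delta=pf_c(a,a,\bg)-(t+p-1)g_{c-1}-\big(\sigma+(p-1)(2a-1)\big)g_c .
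\]
We prove that $\Delta>0$, using the following consequence of \eqref{star}:
\begin{equation}\label{eq:weak}
tf_{c-1}(\bh)+\sigma f_c(\bh)\le f_c(b,b,\bh).
\end{equation}
Put $\beta=b^2-\sigma$ and $\beta'=a^2+(p-1)(a-1)^2-\sigma\ge\beta$. If $c=0$, then $\beta\ge0$ and $a\ge2$, so $\Delta=\beta'g_0>0$.

Now let $c\ge1$. The list $\bg$ has $n-t-p-1\ge c-1$ entries, so $g_{c-1}>0$. Put $\rho=1/\psi_c(\bh)$, $\rho'=1/\psi_c(\bg)$, and
\[
\alpha=\psi_{c-1}(\bh)+2b-t,\qquad \alpha'=p\psi_{c-1}(\bg)+p(2a-1)+1-t .
\]
Then \eqref{eq:weak} says that $\alpha+\rho\beta\ge0$, while $\Delta/g_{c-1}=\alpha'+\rho'\beta'$.

Let $\bh^-=(k_{t+3},\dots,k_{t+p+1},\bk_{>s})$. This list is obtained from $\bh$ by deleting $p-1$ entries, and it has the same length as $\bg$. Its first $p-1$ entries lie between $b$ and $a+1$. Lemma~\ref{lem:psi}(b), and (a) with $\kappa=p$, give $\psi_{c-1}(\bh)\le p\psi_{c-1}(\bg)+(p-1)(a-1)$. Hence
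\begin{equation}\label{eq:alpha}
\alpha'\ge\alpha+(p-1)a .
\end{equation}

\paragraph{Case (a): $\beta\ge0$.} We have $\bg\le(a/b)\bh^-$ entrywise, so Lemma~\ref{lem:psi}(c) and (a) give
\[
\rho\le\frac{p-1}b+\frac1{\psi_c(\bh^-)}\le\frac{p-1}{b}+\frac ab\rho' .
\]
Since $\beta<ab$ and $a\beta/b\le a^2-\sigma\le\beta'$, we get $\rho\beta<(p-1)a+\rho'\beta'$. Now \eqref{eq:alpha} gives $\Delta>0$.

\paragraph{Case (b): $\beta<0$ and $\rho'\le\rho$.} Here $\rho'\beta'\ge\rho'\beta\ge\rho\beta$, and again \eqref{eq:alpha} gives $\Delta>0$.

\paragraph{Case (c): $\rho'>\rho$.} Here $g_c>0$, and $x=\psi_c(\bg)$ is smaller than $\lambda=\psi_c(\bh)$. Put $\nu=\psi_c(b,\bh)$ and $\nu'=\psi_c(a,\bg)$. Inequality \eqref{eq:weak} reads $(t\lambda+\sigma)/(\lambda+b)\le b+\nu$. Its left side is a non-decreasing function of $\lambda$, because $\sigma\le tb$. Thus $tx+\sigma\le(a+\nu)(a+x)$. Also $x+2a-1\le(2-1/a)(a+x)$, so
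\begin{align*}
\Delta/g_c&=p(a+\nu')(a+x)-(tx+\sigma)-(p-1)(x+2a-1)\\
&\ge(a+x)\big(p\nu'-\nu+(p-1)(a-2+1/a)\big).
\end{align*}
Compare the sublist $(b,k_{t+3},\dots,k_{t+p},k_{s-1},\bk_{>s})$ of $(b,\bh)$ with $p\cdot(\by_C,a,\bk_{>s})$. The block $k_{t+3},\dots,k_{t+p}$ is empty when $p=2$, so the first $p-1$ entries of the sublist are always at most $a+p-2$. Moreover $k_{s-1}=a+1\le pa$. If $a\ge2$, Lemma~\ref{lem:psi} gives $\nu\le p\nu'+(p-1)(a-2)$. If $a=1$, it gives $\nu<p\nu'$, since $b=1<p$. In both cases $\Delta>0$.
\end{proof}

\section{Optimal families of bounded sets}\label{sec:bounded}

\begin{prop}\label{prop:core}
Suppose that \eqref{star} holds or that $k_{t+2}\ge1+\sqrt t$. If $\mc S$ is shifted and optimal, then $\mc S=\mc V_m$ for some $m$, or $\phi^{-1}(\mc S)=\mc A_p$ for some $p\ge2$.
\end{prop}
\begin{proof}
By non-triviality, all members of $\mc S$ have size at least $t+1$. Let $s$ be the largest element that occurs in an inclusion-minimal member. A set $A\in\binom{[n]}{\le r}$ then lies in $\mc S$ if and only if $A\cap[s]$ does. Put
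\[
\mc U=\{A\in\mc S:A\subseteq[s-1]\},\qquad
\mc R=\{E\subseteq[s-1]:E\notin\mc S,\ E+s\in\mc S\}\ne\emptyset .
\]

Suppose first that $\mc R$ contains a $t$-set. As $\mc S$ is shifted, $[t]+i\in\mc S$ for all $i\in[t+1,s]$. So a member $A\subseteq[s]$ that does not contain $[t]$ must be $[s]-x$ with $x\le t$. Such a member exists by non-triviality, whence $t+2\le s\le M$. Thus $\mc S\subseteq\mc V_s$, and optimality gives equality.

From now on, every member of $\mc R$ has size at least $t+1$. Call $E,E'\in\mc R$ \textsl{opposite} if $|E\cap E'|=t-1$ and $E\cup E'=[s-1]$. In that case $|E|+|E'|=s+t-2$.

\paragraph{Step 1: an exchange inequality.} Suppose that $E\in\mc R$, $A\in\mc S$ and $|E\cap A|<t$. We claim that $E'=A\cap[s-1]$ lies in $\mc R$ and is opposite to $E$. Since $E+s\in\mc S$, we have $s\in A$, $|E\cap E'|=t-1$ and $E'\notin\mc S$. So $E'\in\mc R$. If some $i\in[s-1]$ lay outside $E\cup E'$, then $E+i\in\mc S$ would meet $A$ in only $t-1$ points. This proves the claim.

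By optimality, such an $A$ exists for every $E\in\mc R$. So every $E\in\mc R$ has an opposite, which gives $|E|\le s-3$ and $s\ge t+4$.

Next, $\mc U$ is non-trivial. Indeed, let $x\in[s-1]\setminus\cap\mc S$, and take a member $A\subseteq[s]$ omitting $x$. Either $A-s\in\mc U$, or $A-s\in\mc R$. In the second case there is an $i\in[s-1]\setminus(A+x)$, and $A-s+i\in\mc U$. Either way, a member of $\mc U$ omits $x$.

Now let $\mc P,\mc Q\subseteq\mc R$ be disjoint, and suppose that $\mc Q$ contains every opposite of every member of $\mc P$. Add to $\mc S$ all sets $A\in\binom{[n]}{\le r}$ with $A\cap[s]\in\mc P$, and remove all members with $A\cap[s-1]\in\mc Q$. The new family is $t$-intersecting by the claim, and it is non-trivial because it contains $\mc U$. Therefore
\begin{equation}\label{eq:exchange}
\sum_{E\in\mc P}w_s(E)\le\sum_{E\in\mc Q}w_s(E+s).
\end{equation}

\paragraph{Step 2: $\mc R$ is uniform.} Let $\ell+\ell'=s+t-2$ with $\ell\ne\ell'$. Apply \eqref{eq:exchange} to $(\mc R(\ell),\mc R(\ell'))$ and to $(\mc R(\ell'),\mc R(\ell))$, and add. By \eqref{eq:ratio}, both families are empty. Hence $s=t+2p$ with $p\ge2$, all members of $\mc R$ have size $t+p-1$, and $t+p\le r$.

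If all members of $\mc U$ have size at least $t+p$, then $\phi^{-1}(\mc S)\subseteq\mc A_p$, and optimality gives equality. Otherwise $[t+p-1]\in\mc S$, since $\mc S$ is a shifted up-family. We show that this is impossible.

\paragraph{Step 3: two averages.} For $x\in[s-1]$, put
\[
W=\sum_{E\in\mc R}w_s(E+s),\qquad W_x=\sum_{E\in\mc R,\ x\notin E}w_s(E+s),\qquad
\gamma=1+\min_{E\in\mc R}\frac{w_s(E)}{w_s(E+s)} .
\]
Then $\gamma>2$ by \eqref{eq:ratio}, and $\gamma\ge1+\sqrt t$ by Lemma~\ref{lem:sqrt}. Two opposite sets cannot both omit $x$. So \eqref{eq:exchange} applies with $\mc P=\{E\in\mc R:x\notin E\}$ and $\mc Q=\mc R\setminus\mc P$, and gives
\begin{equation}\label{eq:Wx}
\gamma W_x\le W .
\end{equation}
Each $E\in\mc R$ omits $p$ points of $[s-1]$. Summing \eqref{eq:Wx} over $[s-1]$ therefore gives $\gamma p\le s-1$, that is, $(\gamma-2)p\le t-1$. So $t\ge2$, and
\[
p\le\frac{t-1}{\sqrt t-1}=1+\sqrt t\le\gamma .
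\]

Now consider the $p$-set $Z=[t+p,s-1]$. Each $E\in\mc R$ omits a point of $Z$, since otherwise $E+s$ would meet $[t+p-1]$ in only $t-1$ points. Summing \eqref{eq:Wx} over $Z$ gives
\[
\gamma W\le\gamma\sum_{x\in Z}W_x\le pW .
\]
It follows that $p=\gamma$, so $p\ge3$, and that each member of $\mc R$ omits exactly one point of $Z$.

Take opposite sets $E,E'$. As $p\ge3$, there are points $z\in Z\cap E\cap E'$ and $x\in[t+p-1]\setminus E$. Note that $x\in E'$, and put $E''=E-z+x$. Then $E''+s\in\mc S$ because $\mc S$ is shifted, and $E''\notin\mc S$ because $|E''\cap(E'+s)|=t-1$. So $E''$ is a member of $\mc R$ that omits two points of $Z$, a contradiction.
\end{proof}

\section{Non-trivial families in $\mc I^r$}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:beyond}]
Degenerate parameters arise only in Theorem~\ref{thm:main}, with $t=1$, $r=n$ and $k_3=2$. An intersecting family $\mc F$ is disjoint from $\theta(\mc F)$, so in this case
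\begin{equation}\label{eq:deg}
|\mc F|\le\tfrac12|\mc I^n|=|\mc H_3|=|\mc E| .
\end{equation}

Otherwise, let $\mc F$ be extremal. By Lemma~\ref{lem:stable}, a sequence of compressions takes $\mc F$ to a stable extremal family $\mc F'$. By Lemmas~\ref{lem:proj} and~\ref{lem:shifted}, we have $\mc F'=\phi^{-1}(\phi(\mc F'))$, and shifts take $\phi(\mc F')$ through optimal families to a shifted optimal family $\mc S$ of weight $|\mc F|$. Proposition~\ref{prop:core} now proves Theorem~\ref{thm:beyond}.

Assume \eqref{star}. Lemma~\ref{lem:frankl} shows that $\mc A_p$ is not extremal for $p\ge2$, so $\mc S=\mc V_m$ for some $m$, and $|\mc F|=|\mc H_m|$. Applying Lemma~\ref{lem:unshift} to the shifts in reverse order shows that $\mc F'$ is isomorphic to $\mc H_m$. Applying Lemma~\ref{lem:uncomp} to the compressions in reverse order shows the same for $\mc F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ekr}]
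Both conditions are necessary, as comparison with $\mc H_{t+2}$ shows. For degenerate parameters \eqref{star} is never strict, and \eqref{eq:deg} applies when it holds. For other parameters, write \eqref{eq:H} as $|\mc E|-|\mc H_m|=P_m-Q_m$, where
\[
P_m=w_m([t]),\qquad Q_m=\sum_{i\le t}w_m([m]-i).
\]
Since $w_{m-1}(E)=w_m(E)+w_m(E+m)$, inequality \eqref{eq:ratio} gives $P_{m-1}<2P_m$ and $Q_{m-1}>2Q_m$ for $t+3\le m\le M$. Hence
\[
2\big(|\mc E|-|\mc H_m|\big)>|\mc E|-|\mc H_{m-1}| .
\]
By induction, \eqref{star} implies $|\mc H_m|<|\mc E|$ for all $m\ge t+3$. Both assertions now follow from Theorem~\ref{thm:main}.
\end{proof}

\section{Application}\label{sec:app}

We now decide which $\mc H_m$ is largest in three situations. By \eqref{eq:H}, for $t+2\le m<M$,
\begin{equation}\label{eq:delta}
\delta_m:=|\mc H_{m+1}|-|\mc H_m|=f_c(\by_{[t+1,m]},\bk_{>m+1})-\sum_{i=1}^tf_c(y_i,y_{m+1},\bk_{>m+1}).
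\end{equation}
For $t=1$, the family $\mc H_M$ is the direct analogue of the extremal family of~\cite{GMMP}. It remains extremal when there are enough cliques.

\begin{cor}
Let $t=1$, $r\ge4$ and $n\ge2r$. For all orders $k_i\ge2$, every extremal family is isomorphic to $\mc H_{r+1}$.
\end{cor}
\begin{proof}
Let $4\le m\le r$. Put $\bg=(y_1,\bk_{>m+1})$, a list of $N=n-m\ge c$ entries, and $g_j=f_j(\bg)$. All entries but the first are at least $k_{m+1}$. Multiplying each monomial of $g_j$ by each of the $j$ entries it omits therefore gives
\[
(N-j+1)g_{j-1}\ge(j-1)k_{m+1}g_j .
\]
For $j\in\{c-1,c\}$ we have $N-j+1\le r-2\le j-1$, so $g_{j-1}\ge k_{m+1}g_j$. Hence
\[
\delta_m\ge f_c(1,y_4,\bg)-f_c(y_{m+1},\bg)=g_{c-2}+y_4g_{c-1}+(y_4-y_{m+1})g_c>0 .
\]
With the list $\bg$ for $m=4$, we also have
\[
\delta_3\ge f_c(1,k_5,\bg)-f_c(y_4,k_5,\bg)=-(y_4-1)(k_5g_c+g_{c-1}).
\]
So $\delta_3+\delta_4\ge g_{c-2}+g_{c-1}+(1-y_4y_5)g_c>0$, because $g_{c-2}\ge k_5^2g_c$. Thus $\mc H_{r+1}$ is strictly larger than every other $\mc H_m$, and Theorem~\ref{thm:main} applies.
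\end{proof}

In general, however, no term of the maximum in Theorem~\ref{thm:main} can be dropped.

\begin{prop}
Let $t=1$, $r\in\{n-1,n\}$ and $3\le m\le n$. There are orders for which every extremal family is isomorphic to $\mc H_m$.
\end{prop}
\begin{proof}
Take $y_1=1$, $y_2=\dots=y_m=2$, and $y_{j+1}>k_2\cdots k_j$ for $m\le j<n$. The constant and linear coefficients of
\[
\prod_{i=2}^j(y_i+z)-(1+z)(y_{j+1}+z)
\]
are both positive for $3\le j<m$, and both negative for $m\le j<n$. Since $c\le1$, equation \eqref{eq:delta} shows that $\delta_j$ has the same sign. Now apply Theorem~\ref{thm:main}.
\end{proof}

Finally, we specialise to equal orders. For $t=1$ this recovers the theorem of~\cite{Borg,GMMP} outside the degenerate case; for larger $t$, compare~\cite{BE,HH,YLW}.

\begin{cor}
Suppose that $k_1=\dots=k_n$, that \eqref{star} holds, and that the parameters are not degenerate. Then every extremal family is isomorphic to $\mc H_{t+2}$ or to $\mc H_M$. If $t=1$ and $M\ge5$, it is isomorphic to $\mc H_M$.
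\end{cor}
\begin{proof}
By \eqref{eq:delta}, $\delta_m$ has the sign of $R_m-t$, where
\[
R_m=\prod_{j=2}^{m-t-1}\big(y_1+\psi_c(\by_{[j]},\bk_{>m+1})\big).
\]
We have $R_{t+2}=1$. When $m$ increases by one, no factor decreases, by Lemma~\ref{lem:psi}(b), and a new factor greater than $1$ appears. So $R_m$ is strictly increasing, and $|\mc H_m|$ can be largest only at an end of the range. For $t=1$ we get $|\mc H_3|=|\mc H_4|<|\mc H_5|<\cdots$.
\end{proof}

\section{Further work}

Our theorems do not give the maximum size when \eqref{star} fails and $k_{t+2}<1+\sqrt t$. This requires $t\ge2$, and by Theorem~\ref{thm:ekr} every largest $t$-intersecting family is then already non-trivial. Is one of the families $\mc A_p$ always largest in that range? It would also be interesting to allow cliques of order one, since such a theorem would contain the classical Hilton--Milner theorem as a special case.

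\end{document}
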